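\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\dB}{\overleftarrow{dB}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Optimal Rates for Wong--Zakai Approximations of Backward Doubly Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Wong--Zakai approximations with step $h$ of backward doubly stochastic differential equations with Lipschitz coefficients converge at the optimal rate $\sqrt h$, in every dimension and every $L^p$, $1<p<\infty$, with a terminal value that is only in $L^p$. The uniform error has order $\sqrt{h\log(1/h)}$, and we find its exact constant.
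\end{abstract}

\section{Framework and Introduction}

Fix $T>0$ and $p\in(1,\infty)$. On a complete probability space take a $d$-dimensional Brownian motion $W$ on $[0,T]$ and an independent $\ell$-dimensional Brownian motion $B$ indexed by $\R$, with $B_0=0$. Write $\cF^W_t$ for the completed filtration of $W$ and $\cF^B_{s,t}$ for the completed $\sigma$-field of the increments of $B$ on $[s,t]$. Put
$$
\cF_t=\cF^W_t\vee\cF^B_{t,\infty},\qquad
\cG_t=\cF^W_t\vee\cF^B_{-\infty,\infty},\qquad
\cH_t=\cF^W_T\vee\cF^B_{t,\infty}.
$$
Then $W$ is a Brownian motion for the increasing family $\cG$, and $B$ is a backward Brownian motion for the decreasing family $\cH$. We use the norms
$$
\|U\|_{\bS}=\Big\|\sup_{0\le t\le T}|U_t|\Big\|_p,\qquad
\|U\|_{\bH}=\Big\|\Big(\int_0^T|U_t|^2dt\Big)^{1/2}\Big\|_p .
$$
The hypotheses on the data are the following.
\begin{description}
\item[(H.1)] $\xi$ is $\R^m$-valued and $\cF^W_T$-measurable. The generator $f(t,y,z)$ is $\cF^W$-progressively measurable and $L$-Lipschitz in $(y,z)\in\R^m\times\R^{m\times d}$, and
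$$\Lambda:=1+\|\xi\|_p+\|f(\cdot,0,0)\|_{\bH}<\infty .$$
\item[(H.2)] The columns $g_1,\dots,g_\ell$ of $g:\R^m\to\R^{m\times\ell}$ are $C^1$ and $L$-Lipschitz, and $|g(0)|\le L$.
\item[(H.3)] The functions $G_{ij}=(Dg_i)g_j$ are $L$-Lipschitz.
\end{description}
For a step $h\in(0,1]$ let $t_k=kh$, $N=\lceil T/h\rceil$ and $I_k=[t_k,t_{k+1}]\cap[0,T]$, $0\le k<N$. Set
$$
J_k=[t_{k-1},t_{k+2}],\qquad \zeta_k=1+h^{-1/2}\osc(B;J_k),
$$
where $\osc(U;J)=\sup_{u,v\in J}|U_u-U_v|$. Let $B^h$ be an absolutely continuous process and $\beta=B-B^h$. We always assume that, for a constant $K$ and a matrix $a$ independent of $h$, the following hold.
\begin{description}
\item[(A.1)] For $s$ in the interior of $I_k$, the variables $\beta_s$ and $\dot B^h_s$ are centred and $\cF^B_{t_{k-1},t_{k+2}}$-measurable, and $|\beta_s|+h|\dot B^h_s|\le K\sqrt h\,\zeta_k$.
\item[(A.2)] $\displaystyle \frac1h\int_{I_k}E\big[\dot B^{h,i}_s(B^{h,j}_{t_{k+3}}-B^{h,j}_s)\big]ds=a_{ij}$ whenever $t_{k+4}\le T$.
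\end{description}
This class is modelled on that of \cite[Section VI.7]{IW}. The three usual examples have $a_{ij}=\frac12\delta_{ij}$:
\begin{itemize}
\item[(a)] the polygonal interpolation of $B$ at the points $t_k$;
\item[(b)] the same interpolation evaluated at time $t+h$;
\item[(c)] $B^h_t=\int\varrho(u)B_{t+hu}du$, with $\varrho$ a $C^1$ probability density supported in $[-1,1]$.
\end{itemize}
Indeed, the expectation in (A.2) is $\delta_{ij}(t_{k+1}-s)/h$ in (a) and (b). In (c) it is $\frac12\delta_{ij}$, because the covariance function of $\dot B^{h,i}$ is even, has integral one and is supported in $[-2h,2h]$.

With $c=\sum_{i,j}a_{ij}G_{ij}$, we compare the backward doubly stochastic differential equation (BDSDE)
\begin{equation}\label{eq}
Y_t=\xi+\int_t^T\big[f(s,Y_s,Z_s)+c(Y_s)\big]ds+\int_t^Tg(Y_s)\dB_s-\int_t^TZ_sdW_s
\end{equation}
with its Wong--Zakai approximation
\begin{equation}\label{eqh}
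Y^h_t=\xi+\int_t^Tf(s,Y^h_s,Z^h_s)ds+\int_t^Tg(Y^h_s)\dot B^h_sds-\int_t^TZ^h_sdW_s .
\end{equation}
Here $\dB$ is the backward It\^o integral. Solutions are taken in $\bS\times\bH$, adapted to $\cF$ for \eqref{eq} and to $\cG$ for \eqref{eqh}. Our main result, Theorem \ref{main}, gives
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|Y^h_t-Y_t\|_p+\|Z^h-Z\|_{\bH}\le C\Lambda\sqrt h .
\end{equation}

BDSDEs were introduced by Pardoux and Peng \cite{PP}. The closest earlier work is that of Hu, Matoussi and Zhang \cite{HMZ}, who proved convergence for example (b) with $h=2^{-n}$, $m=d=\ell=1$, $p=2$ and bounded $f,g$. Their argument bounds the left side of \eqref{rate} by $Ch^{1/4-\delta}$. The arXiv version states the hypothesis $g\in C^1_b$, but its proof also uses the Lipschitz continuity of $g'$, which gives (H.3), and higher moments of the solution.

Convergence also follows from rough path continuity. Diehl and Friz \cite{DF} treat scalar equations with bounded $\xi$ and a bounded $g$ with more than four derivatives. Liang and Tang \cite{LT} treat systems when the data and the path are small, when $g$ is diagonal, or when $g$ is affine. Friz, Song, Zhang and Zhang \cite{FSZZ} prove local stability for bounded solutions when $g\in C_b^\gamma$, $\gamma>2$; for systems they assume an a priori uniform bound. A Lipschitz estimate in the $q$-variation rough path metric, $2<q<3$, can yield at best the order $h^{1/2-1/q}$. For forward equations the order $\sqrt h$ is known; see \cite{IW,LRS}. On the other hand, \cite{DF} allows $f$ to be quadratic in $z$, which we do not.

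Besides \eqref{rate}, we show in Theorem \ref{sharp} that no method using only $W$ and the grid values of $B$ has a better rate, unless $g(Y)$ vanishes identically. We also find the exact size of the uniform error. The last two results concern the hypotheses on $g$. Theorem \ref{C1} removes (H.3) from the scalar convergence statement whenever \eqref{eq} has a unique solution. Proposition \ref{zdep} shows that convergence is false if $g$ may depend on $z$, as it does in \cite{PP}.

From \cite{HMZ} we take the idea of freezing $Y^h$ at a later grid point, where it is independent of the current increments of $B$. We compare $Y^h$ with the conditional expectation of that frozen value. The martingale part of $Y^h$ then enters only through square functions, so no regularity of $Z^h$ is needed. A concentration argument avoids any loss of integrability.

\section{Main results}

Constants $C$ depend only on $p,T,L,K,a$ and the dimensions, unless stated otherwise. We write $\bS[u,v]$ and $\bH[u,v]$ for the norms on a subinterval, and $|(x_k)|_2=(\sum_k|x_k|^2)^{1/2}$. Put
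$$E_t=E[\,\cdot\,|\cG_t],\qquad \cM F=\sup_{0\le t\le T}E_t|F| .$$
Multiplication by a function of $B$ commutes with $E_t$. If $F$ is $\cH_u$-measurable, then $E_tF$ is $\cF^W_t\vee\cF^B_{u,\infty}$-measurable.

Besides the Doob and Burkholder--Davis--Gundy (BDG) inequalities, we use three standard facts. The first is the vector-valued Doob inequality \cite[Section 3.2]{HNVW}: for continuous martingales $M^k$ in a common filtration,
\begin{equation}\label{FS}
\big\|\,|(\sup\nolimits_t|M^k_t|)|_2\big\|_p\le C\big\|\,|(M^k_T)|_2\big\|_p .
\end{equation}
Apply it to the pieces of one continuous martingale $M$ over non-overlapping intervals $A_k$. With the discrete and continuous BDG inequalities, this gives
\begin{equation}\label{oscM}
\big\|\,|(\osc(M;A_k))|_2\big\|_p\le C\|\langle M\rangle_T^{1/2}\|_p .
\end{equation}
The same holds for backward martingales, on any interval.

The second is Gaussian concentration \cite{L}: if a functional $F$ of $B$ is $\kappa$-Lipschitz along Cameron--Martin directions, then $P(F>EF+r)\le e^{-r^2/2\kappa^2}$.

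Third, suppose that $(U,V)$ is $\cG$-adapted, $V\in\bH$, and $U_t+\int_t^vV_sdW_s=D_t$ on $[u,v]$. Then $U_t=E_tD_t$ and $\int_u^vV\,dW=D_u-E_uD_u$, so
\begin{equation}\label{basic}
\|U\|_{\bS[u,v]}\le C\|D\|_{\bS[u,v]},\qquad \|V\|_{\bH[u,v]}\le C\|D_u\|_p .
\end{equation}

Set
$$
\bar\zeta_k=\zeta_k+\zeta_{k+1}+\zeta_{k+2},\qquad \Theta=\Big(h\sum_{k=0}^{N+1}\zeta_k^4\Big)^{1/4}.
$$
By H\"older's inequality,
\begin{equation}\label{theta}
\Theta\ge T^{1/4},\qquad h\sum_{k<N}\bar\zeta_k^q\le C\Theta^q\quad(1\le q\le4),\qquad \sqrt h\max_{k<N}\bar\zeta_k^2\le C\Theta^2 .
\end{equation}
For a solution of \eqref{eqh} put $\varphi_s=f(s,Y^h_s,Z^h_s)$ and
$$
X=1+\sup_t|Y^h_t|+\Big(\int_0^T(|Z^h_s|^2+|\varphi_s|^2)ds\Big)^{1/2},\qquad Q=\|X\|_p .
$$
Note that $\Lambda\le CQ$.

Call a measurable drift $\tilde c(s,y)$ \emph{admissible} if it is $\cF_s$-measurable, uniformly Lipschitz in $y$, and $\|\tilde c(\cdot,0)\|_{\bH}<\infty$. The \emph{equation with drift $\tilde c$} is \eqref{eq} with $c(Y_s)$ replaced by $\tilde c(s,Y_s)$. Constants attached to it may depend on the Lipschitz constant of $\tilde c$. Under (H.3), $c$ is admissible.

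We begin with two a priori estimates.

\begin{proposition}\label{exist}
Assume (H.1) and (H.2).

(i) The equation with an admissible drift $\tilde c$ has a unique solution, of norm at most $C(\Lambda+\|\tilde c(\cdot,0)\|_{\bH})$ in $\bS\times\bH$. Adding an $\cF$-adapted process $\psi$ to the drift changes the solution by at most $C\|\psi\|_{\bH}$.

(ii) Equation \eqref{eqh} has a unique solution. The variable $Y^h_{t_j\wedge T}$ is $\cH_{t_{j-1}}$-measurable, and
\begin{equation}\label{crude}
E[X^p\,|\,B]\le C\Lambda^p\exp(C\Theta/\sqrt h).
\end{equation}
\end{proposition}

\pf (i) This is the fixed point argument of \cite{PP}. On $[u,v]$, given a terminal value $\eta\in L^p(\cF_v)$ and an $\cF$-adapted pair $(y,z)$, put
$$D_t=\eta+\int_t^v[f(s,y_s,z_s)+\tilde c(s,y_s)]ds+\int_t^vg(y_s)\dB_s .$$
Martingale representation in $\cG$ gives $(U,V)$ with $U_t+\int_t^vV\,dW=D_t$. This pair is $\cF$-adapted because $D_t$ is $\cH_t$-measurable. By \eqref{basic} and BDG, the map $(y,z)\mapsto(U,V)$ is Lipschitz on $\bS[u,v]\times\bH[u,v]$ with constant $C\sqrt{v-u}$. Iterating over short intervals of fixed length proves all the assertions.

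(ii) Condition on $B$, which is independent of $(W,\xi,f)$. Then \eqref{eqh} is an ordinary Lipschitz BSDE, and its solution on $[t,T]$ depends on $B$ only through $(\dot B^h_s)_{s\ge t}$. This gives existence, uniqueness and the measurability claim.

By \eqref{basic}, the Picard map has Lipschitz constant at most $1/2$ on any interval where $\int(1+|\dot B^h_s|)ds\le\varepsilon_0$, for a fixed small $\varepsilon_0$. On such an interval the conditional norm of the solution is at most $C$ times the sum of $\Lambda$ and the conditional norm of the terminal value. By (A.1) and \eqref{theta}, $\int_0^T|\dot B^h_s|ds\le C\Theta/\sqrt h$. Hence $C+C\Theta/\sqrt h$ such intervals cover $[0,T]$, and \eqref{crude} follows. The norms are finite because $\Theta$ has Gaussian tails. \qed

The bound \eqref{crude} is very crude, but it lets us multiply by powers of $\Theta$ without losing integrability.

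\begin{proposition}\label{conc}
Under (H.1) and (H.2), $\|\Theta^3X\|_p\le CQ$. Moreover $Q\le C(h_0)\Lambda$ for $h\ge h_0>0$.
\end{proposition}

\pf Shifting $B$ by $\gamma$ changes $\zeta_k$ by at most $\sqrt3\|\dot\gamma\|_{L^2(J_k)}$. Almost every time lies in at most three intervals $J_k$, and the $\ell^4$ norm is at most the $\ell^2$ norm. So $\Theta$ is $3h^{1/4}$-Lipschitz. Also $E\Theta\le C$. Therefore
$$P(\Theta>r)\le\exp\Big(-\frac{r^2}{72\sqrt h}\Big)\qquad\text{for } r\ge C .$$
By \eqref{crude}, for a sufficiently large integer $r_1$ independent of $h$,
$$
E[\Theta^{3p}X^p;\Theta>r_1]\le C\Lambda^p\sum_{r\ge r_1}(r+1)^{3p}\exp\Big(\frac{C(r+1)-r^2/72}{\sqrt h}\Big)\le C\Lambda^p .
$$
The event $\{\Theta\le r_1\}$ contributes at most $r_1^{3p}Q^p$. The second assertion follows from \eqref{crude} and the same tail bound. \qed

By \eqref{theta}, the first bound also holds with lower powers of $\Theta$. By Doob's inequality it holds with $\cM X$ in place of $X$.

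\begin{theorem}\label{main}
Assume (H.1)--(H.3). For all $h\in(0,1]$,
\begin{equation}\label{expansion}
\big\|Y^h-Y-g(Y^h)(B-B^h)\big\|_{\bS}+\|Z^h-Z\|_{\bH}\le C\Lambda\sqrt h ,
\end{equation}
and
\begin{equation}\label{twobounds}
\sup_{0\le t\le T}\|Y^h_t-Y_t\|_p\le C\Lambda\sqrt h,\qquad
\|Y^h-Y\|_{\bS}\le C\Lambda\sqrt{h\log(2/h)} .
\end{equation}
\end{theorem}

\pf Put $y_j=Y^h_{t_j\wedge T}$. Below, $k$ always denotes the index with $s\in I_k$ (or $t\in I_k$), and step processes are taken right-continuous. Define
$$
s^+=t_{k+3}\wedge T,\qquad \hat Y_s=y_{k+3},\qquad \bar Y_s=E_s\hat Y_s,\qquad b_s=B^h_{s^+}-B^h_s .
$$
Both $\hat Y_s$ and $\bar Y_s$ are $\cH_{t_{k+2}}$-measurable, hence independent of the increments of $B$ on $J_k$. Also $|b_s|\le C\sqrt h\,\bar\zeta_k$. Set $\rho_t=g(\hat Y_t)\beta_t$ and $\bar\rho_t=E_t\rho_t$, and define $R$ by
\begin{equation}\label{defR}
\int_t^Tg(Y^h_s)\dot B^h_sds=\int_t^Tg(\hat Y_s)\dB_s+\int_t^Tc(\hat Y_s)ds+\rho_t+R_t .
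\end{equation}
We estimate, in turn, the oscillations of $Y^h$, the term $\rho$, the defect $R$, and the effect of this defect on the solution. The four lemmas assume only (H.1) and (H.2), except where (H.3) is mentioned.

Let
$$
o_k=\osc(Y^h;I_k)+\Big(\int_{I_k}|\varphi_s|^2ds\Big)^{1/2},\qquad w_k=\cM(o_k+\dots+o_{k+4}),
$$
with $o_k=0$ for $k\ge N$. Since $Y^h_s-\bar Y_s=E_s(Y^h_s-\hat Y_s)$, we have for $s\in I_k$ and $u\in[s,t_{k+5}\wedge T]$
\begin{equation}\label{w}
|Y^h_u-\hat Y_s|\le w_k,\qquad |Y^h_u-\bar Y_s|\le2w_k,\qquad E_s|Y^h_u-\bar Y_s|\le 2w_k .
\end{equation}
In particular $\alpha^*_k:=\sup_{s\in I_k}|y_{k+3}-E_sy_{k+3}|$ satisfies $\alpha_k^*\le2w_k$, and it is $\cH_{t_{k+2}}$-measurable.

\begin{lemma}\label{Losc}
We have $\|\Theta^2|(w_k)|_2\|_p\le CQ$. If each $\alpha_k$ is $\cH_{t_{k+2}}$-measurable and $0\le\alpha_k\le2w_k$, then $\|\,|(\alpha_k\zeta_k)|_2\|_p\le CQ$.
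\end{lemma}

\pf Equation \eqref{eqh} gives
$$
o_k\le2\Big(\int_{I_k}|\varphi_s|^2ds\Big)^{1/2}+C\sqrt h\,\zeta_kX+\osc\Big(\int_0^\cdot Z^hdW;I_k\Big).
$$
Multiply by $\Theta^2$, which is $\cG_0$-measurable. By \eqref{theta} and \eqref{oscM}, $\|\Theta^2|(o_k)|_2\|_p\le C\|\Theta^3X\|_p$. The first claim follows from \eqref{FS} and Proposition \ref{conc}.

For the second, restrict $k$ to one residue class modulo $3$, so that the $J_k$ do not overlap. The backward integral of $\sum_k\alpha_k1_{J_k}$ against $B$ has oscillation $\sqrt h\,\alpha_k(\zeta_k-1)$ on $J_k$, and its bracket is at most $Ch\sum_k\alpha_k^2$. By \eqref{oscM},
$$\|\,|(\alpha_k\zeta_k)|_2\|_p\le C\|\,|(\alpha_k)|_2\|_p\le CQ .$$
\qed

\begin{lemma}\label{Lrho}
We have
\begin{equation}\label{rho1}
\sup_t\|\rho_t\|_p+\|\bar\rho\|_{\bH}+\|\bar\rho-g(Y^h)\beta\|_{\bS}\le CQ\sqrt h .
\end{equation}
There is a random variable $\pi_h$ with $\|\pi_h\|_p\le CQ\sqrt h$ such that
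\begin{equation}\label{rho2}
\sup_t|\bar\rho_t|\le C\sqrt{h\log(2/h)}\,\cM X+\pi_h .
\end{equation}
\end{lemma}

\pf We have $|\rho_t|\le C\sqrt h(1+|y_{k+3}|)\zeta_k$, and the last two factors are independent. This bounds the first term of \eqref{rho1}. The second is bounded using $|\bar\rho_t|\le C\sqrt h\,\zeta_k\cM X$, \eqref{theta} and Proposition \ref{conc}.

For the third, \eqref{eqh} gives
$$
|Y^h_t-\bar Y_t|=\Big|E_t\int_t^{t^+}[\varphi_u+g(Y^h_u)\dot B^h_u]du\Big|\le C\sqrt h\,\bar\zeta_k\cM X .
$$
Hence, by \eqref{theta},
\begin{align*}
|\bar\rho_t-g(Y^h_t)\beta_t|&\le C\sqrt h\,\zeta_k\big(E_t|\hat Y_t-\bar Y_t|+|\bar Y_t-Y^h_t|\big)\\
&\le C\sqrt h\,\big(\cM|(\alpha_j^*\zeta_j)|_2+\Theta^2\cM X\big).
\end{align*}
Now use Lemma \ref{Losc} and Proposition \ref{conc}.

The law of $\zeta_k$ does not depend on $h$ or $k$ and has Gaussian tails. So we can choose $\lambda=C\sqrt{\log(2/h)}$ with $E[\zeta_k^p;\zeta_k>\lambda]\le Ch$. Then
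$$
\sup_t|\rho_t|\le C\sqrt h\,\lambda X+C\sqrt h\Big(\sum_{k<N}(1+|y_{k+3}|)^p\zeta_k^p1_{\{\zeta_k>\lambda\}}\Big)^{1/p}.
$$
By independence, the sum has expectation at most $CNhQ^p\le CQ^p$. Applying $\cM$ gives \eqref{rho2}. \qed

The next lemma is the main step. For $s\in I_k$ define
\begin{equation}\label{defr}
r_s=\sum_i\Big[g_i\big(\bar Y_s+g(\bar Y_s)b_s\big)-g_i(\bar Y_s)-\sum_jG_{ij}(y_{k+5})b^j_s\Big]\dot B^{h,i}_s+c(y_{k+5})-c(\hat Y_s).
\end{equation}

\begin{lemma}\label{LR}
We have $\|R\|_{\bS}\le CQ\sqrt h+\|\int_0^T|r_s|ds\|_p$. Under (H.3), $\|R\|_{\bS}\le CQ\sqrt h$.
\end{lemma}

\pf By \eqref{defR} and \eqref{defr}, $R_t=R^1_t+R^2_t+R^3_t+R^4_t+\int_t^Tr_sds$, where
\begin{align*}
R^1_t&=-\int_t^Tg(\hat Y_s)d\beta_s-\rho_t,\\
R^2_t&=\int_t^T[g(\bar Y_s)-g(\hat Y_s)]\dot B^h_sds,\\
R^3_t&=\int_t^T\big[g(Y^h_s)-g\big(\bar Y_s+g(\bar Y_s)b_s\big)\big]\dot B^h_sds,\\
R^4_t&=\int_t^T\sum_{i,j}G_{ij}(y_{k+5})\big(b^j_s\dot B^{h,i}_s-a_{ij}\big)ds .
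\end{align*}
The integral in $R^1$ is a finite sum, since $\hat Y$ is a step process.

Suppose that each $D_k$ is $\cH_{t_{k-1}}$-measurable and $E[D_k|\cH_{t_{k+4}}]=0$. Along each residue class modulo $5$, the $D_k$ are backward martingale differences. So
\begin{equation}\label{mart}
\Big\|\max_j\Big|\sum_{k\ge j}D_k\Big|\,\Big\|_p\le C\|\,|(D_k)|_2\|_p .
\end{equation}

\emph{The term $R^1$.} For $t\in I_j$, summation by parts gives
$$
R^1_t=\sum_{k=j}^{N-2}D_k-g(\xi)\beta_T,\qquad D_k=[g(y_{k+4})-g(y_{k+3})]\beta_{t_{k+1}} .
$$
The factor in brackets is $\cH_{t_{k+2}}$-measurable. By continuity, (A.1) on $I_k$ applies to $\beta_{t_{k+1}}$. Thus $E[D_k|\cH_{t_{k+2}}]=0$ and $|D_k|\le C\sqrt h\,|y_{k+4}-y_{k+3}|\zeta_k$. Also $\|g(\xi)\beta_T\|_p\le CQ\sqrt h$ by independence. Now \eqref{mart} and Lemma \ref{Losc} give $\|R^1\|_{\bS}\le CQ\sqrt h$.

\emph{The term $R^2$.} Let $D_k$ be the integral over $I_k$. Again $E[D_k|\cH_{t_{k+2}}]=0$. The integral over any subinterval of $I_k$ is at most $C\sqrt h\,\alpha^*_k\zeta_k$. The same two estimates give $\|R^2\|_{\bS}\le CQ\sqrt h$.

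\emph{The term $R^3$.} Conditioning \eqref{eqh} on $\cG_s$ removes the integral against $W$:
$$
Y^h_s-\bar Y_s-g(\bar Y_s)b_s=E_s\int_s^{s^+}\big(\varphi_u+[g(Y^h_u)-g(\bar Y_s)]\dot B^h_u\big)du .
$$
By \eqref{w} and the definition of $o_k$, this is at most $C\sqrt h\,\bar\zeta_kw_k$ in modulus. Therefore
\begin{equation}\label{CS}
\sup_t|R^3_t|\le Ch\sum_{k<N}\bar\zeta_k^2w_k\le C\sqrt h\,\Theta^2|(w_k)|_2 ,
\end{equation}
by the Cauchy--Schwarz inequality and \eqref{theta}. Lemma \ref{Losc} gives $\|R^3\|_{\bS}\le CQ\sqrt h$.

\emph{The term $R^4$.} By (H.2), $|G_{ij}(y)|\le C(1+|y|)$. So the integral over any subinterval of $I_k$ is at most $ChX\bar\zeta_k^2$, and
$$|(hX\bar\zeta_k^2)|_2\le C\sqrt h\,\Theta^2X .$$
This controls the incomplete cell containing $t$, and the at most four cells with $t_{k+4}>T$. For the other cells, $b^j_s\dot B^{h,i}_s$ is $\cF^B_{t_{k-1},t_{k+4}}$-measurable, while $y_{k+5}$ is $\cH_{t_{k+4}}$-measurable. By (A.2), the integrals over these cells satisfy the hypothesis of \eqref{mart}. Proposition \ref{conc} gives $\|R^4\|_{\bS}\le CQ\sqrt h$. This proves the first assertion.

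\emph{The term $r$.} Assume (H.3). We claim that for all $y\in\R^m$ and $b\in\R^\ell$,
\begin{equation}\label{taylor}
\Big|g_i(y+g(y)b)-g_i(y)-\sum_jG_{ij}(y)b^j\Big|\le C(1+|y|)|b|^2 .
\end{equation}
For $|b|>1$ this follows from (H.2). For $|b|\le1$, solve $\dot\phi_u=g(\phi_u)b$ on $[0,1]$ with $\phi_0=y$. Then
$$|\phi_u-y|\le C(1+|y|)|b|,\qquad |\phi_1-y-g(y)b|\le C(1+|y|)|b|^2 .$$
Since $g_i(\phi_1)-g_i(y)=\int_0^1\sum_jG_{ij}(\phi_u)b^jdu$ and the $G_{ij}$ are Lipschitz, \eqref{taylor} follows.

Use \eqref{taylor} with $y=\bar Y_s$ and $b=b_s$. Together with \eqref{w} and (H.3), it gives
$$|r_s|\le C\bar\zeta_k^2w_k+C\sqrt h\,\bar\zeta_k^3\cM X .$$
The integral of the first term is bounded in \eqref{CS}. That of the second is at most $C\sqrt h\,\Theta^3\cM X$. Both have $L^p$ norm at most $CQ\sqrt h$. \qed

\begin{lemma}\label{Lstab}
Let $(\tilde Y,\tilde Z)$ solve the equation with an admissible drift $\tilde c$, and put
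$$
\varepsilon=Q\sqrt h+\|R\|_{\bS}+\Big\|\int_0^T|c(\hat Y_s)-\tilde c(s,\hat Y_s)|ds\Big\|_p .
$$
Then $\|Y^h-\tilde Y-\bar\rho\|_{\bS}+\|Z^h-\tilde Z\|_{\bH}\le C\varepsilon$.
\end{lemma}

\pf Let $U=Y^h-\tilde Y$ and $V=Z^h-\tilde Z$. By \eqref{defR}, $U_t+\int_t^TV\,dW=D_t+\rho_t$, where
$$
D_t=R_t+\int_t^T\big[\varphi_s-f(s,\tilde Y_s,\tilde Z_s)+c(\hat Y_s)-\tilde c(s,\tilde Y_s)\big]ds+\int_t^T[g(\hat Y_s)-g(\tilde Y_s)]\dB_s .
$$
Put $\delta(u)=\|D\|_{\bS[u,T]}$, which is finite. We have $U_t-\bar\rho_t=E_tD_t$. Doob's inequality, \eqref{basic} and \eqref{rho1} give
\begin{equation}\label{UV}
\|U-\bar\rho\|_{\bS[u,T]}\le C\delta(u),\qquad \|V\|_{\bH[u,T]}\le C\delta(u)+C\varepsilon .
\end{equation}
By \eqref{rho1} again, $\|U\|_{\bH[u,v]}\le C\sqrt{v-u}\,\delta(u)+C\varepsilon$ for $u<v$. By \eqref{w} and Lemma \ref{Losc}, $\|\hat Y-Y^h\|_{\bH}\le CQ\sqrt h$. The Lipschitz conditions and the backward BDG inequality now yield
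\begin{align*}
\delta(u)&\le\delta(v)+C\big(\|U\|_{\bH[u,v]}+\sqrt{v-u}\,\|V\|_{\bH[u,v]}+\varepsilon\big)\\
&\le\delta(v)+C\sqrt{v-u}\,\delta(u)+C\varepsilon .
\end{align*}
So $\delta(u)\le2\delta(v)+C\varepsilon$ when $v-u$ is below a fixed constant. Since $\delta(T)\le\varepsilon$, iteration gives $\delta(0)\le C\varepsilon$. Insert this in \eqref{UV}. \qed

\noindent{\bf Proof of Theorem \ref{main}} (continued). Take $\tilde c=c$ in Lemma \ref{Lstab}. By Lemma \ref{LR},
\begin{equation}\label{almost}
\|Y^h-Y-\bar\rho\|_{\bS}+\|Z^h-Z\|_{\bH}\le CQ\sqrt h .
\end{equation}
With Lemma \ref{Lrho}, this proves \eqref{expansion} and \eqref{twobounds} with $Q$ in place of $\Lambda$. In particular, by Proposition \ref{exist}(i),
$$Q\le C\Lambda+CQ\sqrt{h\log(2/h)} .$$
As $Q$ is finite, $Q\le C\Lambda$ for all $h$ below a fixed $h_0$. Proposition \ref{conc} gives the same bound for $h\ge h_0$. \qed

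The theorem also covers coefficients $g(S_t,y)$, where $dS=\mu\,dt+\varsigma\,dW$, $S_0$ is deterministic, and $\mu,\varsigma\in\bH$ are $\cF^W$-adapted. One applies it to the system $(S,Y)$, with generator $(-\mu,f)$ and noise coefficient $(0,g)$, provided the latter satisfies (H.2) and (H.3). This is the form in which BDSDEs represent semilinear stochastic partial differential equations \cite{PP}.

We turn to optimality. In examples (a)--(c), the coordinates of $\beta$ are independent copies of a centred Gaussian process whose law is invariant under time shifts by $h$. The number $\sigma^2=h^{-1}\max_{t\in\R}\operatorname{Var}(\beta^1_t)$ does not depend on $h$. It is $1/4$ in (a) and $1$ in (b). We write $|\cdot|_{\op}$ for the operator norm. Part (i) below has a counterpart for forward equations in \cite{MG}.

\begin{theorem}\label{sharp}
Assume (H.1)--(H.3), and let $h\to0$.

(i) In examples (a)--(c),
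$$
\frac{\sup_t|Y^h_t-Y_t|}{\sqrt{2h\log(1/h)}}\longrightarrow\sigma\sup_t|g(Y_t)|_{\op}\qquad\text{in }L^p .
$$

(ii) Let $\eta$ range over all variables measurable for $\cF^W_T\vee\sigma(B_{t_j}:j\in\mathbb Z)$. Then
$$
\liminf_{h\to0}\,h^{-1/2}\sup_t\inf_\eta\|Y_t-\eta\|_p\ge\frac13\sup_t\big\|\,|g(Y_t)|_{\op}\big\|_p .
$$

(iii) If $m=d=\ell=1$, $f=0$, $g(y)=y$ and $\xi=W_T$, then $\liminf h^{-1/2}\|Z^h-Z\|_{\bH}>0$ in examples (a)--(c).
\end{theorem}

\pf (i) Put $l_h=\sqrt{2h\log(1/h)}$. For a deterministic matrix $A$ and a fixed nondegenerate interval $I\subset[0,T]$, we first show that
\begin{equation}\label{gauss}
l_h^{-1}\sup_{t\in I}|A\beta_t|\to\sigma|A|_{\op}\qquad\text{in probability.}
\end{equation}
The supremum over one cell has mean $O(\sqrt h)$ and Cameron--Martin Lipschitz constant at most $\sigma|A|_{\op}\sqrt h$. Concentration and a union bound give the upper bound. For the lower bound, choose a unit vector $e$ with $|A^\top e|=|A|_{\op}$, and a time of maximal variance in every third cell contained in $I$. The values of $\langle e,A\beta_t\rangle$ at these times are independent centred Gaussians of variance $\sigma^2|A|^2_{\op}h$, and their number has order $1/h$. This proves \eqref{gauss}.

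In particular $l_h^{-1}\sup_t|\beta_t|$ is bounded in probability. Outside an event of small probability, the continuous process $g(Y)$ is uniformly close to a step process with finitely many possible values on a deterministic partition. Also $Y^h\to Y$ in $\bS$. So \eqref{gauss} gives
$$l_h^{-1}\sup_t|g(Y^h_t)\beta_t|\to\sigma\sup_t|g(Y_t)|_{\op}\qquad\text{in probability.}$$
By \eqref{expansion}, $l_h^{-1}\sup_t|Y^h_t-Y_t|$ has the same limit. By \eqref{almost} and \eqref{rho2}, it is at most $C\cM X$ plus a term tending to zero in $L^p$. Theorem \ref{main} shows that $X$, and hence $\cM X$, converges in $L^p$. Uniform integrability completes the proof.

(ii) Fix $t\in(0,T)$. For small $h$, let $u$ be the midpoint of a cell $[t_k,v]\subset[0,T]$ containing $t$. Put $\Gamma=E_ug(Y_v)$. By \eqref{eq},
\begin{align*}
Y_u={}&E_uY_v+\Gamma(B_v-B_u)\\
&+E_u\Big[\int_u^v[f(s,Y_s,Z_s)+c(Y_s)]ds+\int_u^v[g(Y_s)-g(Y_v)]\dB_s\Big].
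\end{align*}
The last line is $o(\sqrt h)$ in $L^p$, by the Cauchy--Schwarz inequality, BDG and dominated convergence. Write $B_v-B_u=\frac12(B_v-B_{t_k})+\vartheta$. The vector $\vartheta$ is centred Gaussian with covariance $\frac h4\mathrm{Id}$. It is independent of $\cH_v\vee\sigma(B_{t_j}:j\in\mathbb Z)$, for which $E_uY_v$, $\Gamma$ and $\eta$ are measurable. By the symmetry of $\vartheta$, uniformly in $\eta$,
$$
\|Y_u-\eta\|_p\ge\|\Gamma\vartheta\|_p-o(\sqrt h)\ge\sqrt{\frac h{2\pi}}\,\big\|\,|\Gamma|_{\op}\big\|_p-o(\sqrt h).
$$
Finally, $\Gamma\to g(Y_t)$ in $L^p$, and $t\mapsto g(Y_t)$ is continuous in $L^p$.

(iii) Here $Y_t=W_te^{B_T-B_t}$ and $Y^h_t=W_te^{B^h_T-B^h_t}$. So
$$Z^h_t-Z_t=e^{B_T-B_t}(e^{\beta_t-\beta_T}-1).$$
For $t\le T-4h$, the variables $\beta_t$ and $\beta_T$ are independent. Hence, for a fixed positive proportion of the times $t$, the variance of $\beta_t-\beta_T$ lies between $h/C$ and $Ch$. For those times the Cauchy--Schwarz inequality gives
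$$
E|Z^h_t-Z_t|\ge\frac{\big(E|e^{\beta_t-\beta_T}-1|^{1/2}\big)^2}{Ee^{B_t-B_T}}\ge\frac{\sqrt h}C .
$$
Integrate in $t$. \qed

When $\ell=1$, (H.3) is just the usual Lipschitz condition on the drift of \eqref{eq}. For scalar equations we can do without it, at the cost of the rate. We use the comparison theorem of Shi, Gu and Liu \cite{SGL}: if $m=1$, $p=2$ and two admissible drifts satisfy $\tilde c_1\le\tilde c_2$, then the corresponding solutions satisfy $\tilde Y^1\le\tilde Y^2$. The monotone approximation below follows \cite{LSM,SGL}. The use of comparison together with Girsanov's theorem for uniqueness goes back to \cite{GP}.

\begin{theorem}\label{C1}
Let $m=1$ and $p=2$. Assume (H.1), and that $g$ is bounded with a bounded continuous derivative. Then \eqref{eq} has a solution. If the solution is unique, then
$$\|Y^h-Y\|_{\bS}+\|Z^h-Z\|_{\bH}\to0\qquad\text{as }h\to0 .$$
It is unique if $\ell=1$, $g$ does not change sign and $g'$ is uniformly continuous.
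\end{theorem}

\pf Constants may now depend on $\sup|g|$. The function $c$ is bounded and continuous.

\emph{Existence.} For integers $\nu\ge1$ put
$$c^+_\nu(y)=\sup_x\{c(x)-\nu|x-y|\},\qquad c^-_\nu(y)=\inf_x\{c(x)+\nu|x-y|\} .$$
These functions are $\nu$-Lipschitz and uniformly bounded. They tend to $c$ monotonically and locally uniformly. By comparison, the corresponding solutions $Y^{\nu,\pm}$ are monotone in $\nu$ and lie between $Y^{1,-}$ and $Y^{1,+}$. Call their limits $Y^\pm$. Then $c^\pm_\nu(Y^{\nu,\pm}_s)\to c(Y^\pm_s)$ boundedly. Regard these processes as drifts that do not depend on $y$. Proposition \ref{exist}(i) shows that $(Y^{\nu,\pm},Z^{\nu,\pm})$ converges in $\bS\times\bH$ to a solution of \eqref{eq}.

\emph{Convergence.} Suppose that the solution $(Y,Z)$ is unique, so that $Y^\pm=Y$. From \eqref{defr}, $|r_s|\le C\bar\zeta_k^2$. Lemmas \ref{Lrho}--\ref{Lstab} with $\tilde c=0$ give $Q\le C\Lambda+CQ\sqrt{h\log(2/h)}$. So $Q$ stays bounded as $h\to0$.

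With respect to $ds\otimes P$, the processes $\bar Y_s$ and $\bar\zeta_k$ are then bounded in $L^2$. Moreover $b_s$ and $w_k$ tend to zero in measure, the latter by Lemma \ref{Losc}. By \eqref{w} and the continuity of $Dg$, it follows that $r\to0$ in measure. Since $r$ is bounded in $L^4(ds\otimes P)$, Lemma \ref{LR} gives $\|R\|_{\bS}\to0$.

Fix $\nu$ and take the admissible drift
$$\tilde c(s,y)=c^+_\nu(y)-(c^+_\nu-c)(\bar Y_s)\le c_\nu^+(y).$$
By comparison, $\tilde Y\le Y^{\nu,+}$. Also
$$c(\hat Y_s)-\tilde c(s,\hat Y_s)=(c-c^+_\nu)(\hat Y_s)-(c-c^+_\nu)(\bar Y_s)$$
is bounded and tends to zero in measure. Lemma \ref{Lstab} and \eqref{rho2} give $\|Y^h-\tilde Y\|_{\bS}\to0$. Thus the positive part of $Y^h-Y^{\nu,+}$ tends to zero in $\bS$. In the same way, so does the positive part of $Y^{\nu,-}-Y^h$. Letting $\nu\to\infty$ gives $Y^h\to Y$ in $\bS$. Finally, Lemma \ref{Lstab} with $\tilde c(s,y)=c(Y_s)$ gives $Z^h\to Z$ in $\bH$.

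\emph{Uniqueness.} Here $c=agg'$. Replacing $(g,B)$ by $(-g,-B)$ if necessary, assume $g\ge0$. For $\lambda\in(0,1]$ choose a Lipschitz function $\gamma$ with $|ag'-\gamma|\le\lambda$. Let $Y^{[\pm]}$ be the solutions with the Lipschitz drifts $c_\pm=(\gamma\pm\lambda)g$. These drifts are bounded uniformly in $\lambda$, so $\|Y^{[\pm]}\|_{\bS}\le C\Lambda$.

Any solution $Y$ of \eqref{eq} also solves the equations with drifts $c_\pm(y)+(c-c_\pm)(Y_s)$. Since $c_-\le c\le c_+$, comparison gives $Y^{[-]}\le Y\le Y^{[+]}$.

Let $\mathcal E=\exp(-2\lambda B_T-2\lambda^2T)$. Under $\mathcal E\cdot P$, the process $B_t+2\lambda t$, $0\le t\le T$, is a Brownian motion independent of $W$. Driven by this process, the equation with drift $c_-$ is solved by $Y^{[+]}$. By H\"older's inequality, this solution has finite norms for the new measure with exponent $3/2$. Proposition \ref{exist}(i), with that exponent, identifies its law, and so $E[\mathcal EY^{[+]}_t]=EY^{[-]}_t$. Therefore
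$$E[Y^{[+]}_t-Y^{[-]}_t]=E[(1-\mathcal E)Y^{[+]}_t]\le C\Lambda\lambda .$$
Letting $\lambda\to0$ shows that $Y$ is unique, and then so is $Z$. \qed

We do not know whether uniqueness holds for every $g\in C^1_b(\R)$. In contrast, the assumption that $g$ does not depend on $z$ cannot be dropped. The coefficient $g(y,z)=\alpha z$ with $0<\alpha<1$ satisfies the conditions of \cite{PP}, yet its approximations need not converge to anything.

\begin{proposition}\label{zdep}
Let $m=d=\ell=T=1$, $\alpha>0$ and $h=2^{-n}$, and take $B^h$ from (a) or (b). There is an $\cF^W_1$-measurable $\xi$ with $|\xi|=1$ such that the solutions of
$$Y^h_t=\xi+\alpha\int_t^1Z^h_s\dot B^h_sds-\int_t^1Z^h_sdW_s$$
satisfy $E|Y^h_0-(-1)^n|\to0$.
\end{proposition}

\pf For paths $u,v$, let $q_j(u,v)$ be the sum of the products of their increments over the dyadic intervals of length $2^{-j}$. Write $q_j(u)=q_j(u,u)$ and
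$$j^*(u)=\sup\{j\ge1:q_j(u)>1+\tfrac34\alpha^2\}.$$
We set $j^*(u)=0$ if this set is empty or infinite. Take $\xi=(-1)^{j^*(W)}$. Conditionally on $B$ the equation is linear, and the Cameron--Martin formula gives
$$Y^h_0=E\big[(-1)^{j^*(V)}\,\big|\,B\big],\qquad V=W+\alpha(B^h-B^h_0).$$
For $j\ge n$,
$$q_j(V)=q_j(W)+2\alpha q_j(W,B^h)+\alpha^22^{n-j}q_n(B^h).$$
Here $E(q_j(W)-1)^2=2^{1-j}$, $E\,q_j(W,B^h)^2\le2^{-j}$, and $q_n(B^h)\to1$ in probability. Summing over $j$, we obtain
$$\sup_{j\ge n}|q_j(V)-1-\alpha^22^{n-j}|\to0\qquad\text{in probability.}$$
Hence $P(j^*(V)=n)\to1$, which proves the claim. \qed

\end{document}
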